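\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
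\newcommand{\dv}{\operatorname{div}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}

\title{Algebraic loops and tropicalization beyond the sch\"on case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a smooth very affine variety. For sch\"on $Y$, Jakob, Kamgarpour, Le and Trinh describe the components of the formal loop space $LY$, and the free homotopy classes they define, by tropical points and initial varieties. We remove the sch\"on hypothesis. In general the components are classified using higher initial varieties, of an order that grows at most linearly with the tropical point. The ordinary initial variety determines the homotopy class if it is a normal local complete intersection, and it determines the component if in addition its singularities are rational. For any smooth variety with a normal crossings compactification, we prove that the integral points of the cone complex classify the components if and only if no stratum contains an essential affine line. We compute $\pi_0(LY)$ for all smooth very affine surfaces from the boundary graph, and show that no such description exists for threefolds. Finally, we treat free quotients of sch\"on varieties by finite groups, where the expected classification fails and has to be corrected.
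\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A formal loop $f:\Spec\CC(\!(t)\!)\to Y$ in a smooth complex variety has discrete invariants of three kinds. It lies in a connected component of the loop space $LY$. It defines a free homotopy class $\gamma_f$ in $Y^{\an}$, its \emph{algebraic loop}. It also has valuation data, which for a very affine variety form an integral point $w_f$ of $\Trop(Y)$. Jakob, Kamgarpour, Le and Trinh compare these invariants when $Y$ is sch\"on, that is, when all initial varieties $\init_wY$ are smooth \cite[Theorem 1.3]{JKLT}. They prove that $\gamma_f$ depends only on $w_f$ and on the component of $\init_{w_f}Y$ containing the initial term of $f$. If the initial varieties are also connected, they obtain bijections
\begin{equation}\label{eq:JKLT}
\pi_0(LY)\cong\Trop(Y)(\ZZ)\cong[S^1,Y^{\an}]^{\alg},
\end{equation}
where the last set is the set of algebraic loops.

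Our aim is to find what replaces this theorem for an arbitrary smooth very affine variety, and to determine how far it holds unchanged. The singularities of the initial varieties and the affine lines in the boundary of $Y$ control the answer.

\subsection{Main results}
Let $\cY_w\to\AA^1$ be the Gr\"obner degeneration of $Y$. Its sections modulo $t^{k+1}$ form an affine scheme of finite type $\init^{(k)}_wY$, the \emph{initial variety of order $k$}. Thus $\init_w^{(0)}Y=\init_wY$. Let $L_wY\subset LY$ be the stratum of loops with valuation $w$. Definition \ref{def:defect} attaches to $w$ an integer $h(w)\ge0$, which vanishes exactly when $\init_wY$ is smooth. With $h=h(w)$, put
\[
\cT_w:=\operatorname{im}\bigl(\pi_0(\init_w^{(3h)}Y)\to\pi_0(\init_w^{(2h)}Y)\bigr).
\]

\begin{theorem}[The general classification, see Theorem \ref{thm:general}]\label{thm:A}
For every smooth very affine variety $Y$, truncation of loops gives a bijection
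\[
\pi_0(LY)\xrightarrow{\ \sim\ }\coprod_{w\in\Trop(Y)(\ZZ)}\cT_w,
\]
and $\gamma_f$ depends only on the image of $f$ on the right. Moreover, $h(w)=O(\|w\|)$.
\end{theorem}

For sch\"on $Y$ we have $\cT_w=\pi_0(\init_wY)$, which recovers the theorem of \cite{JKLT}. In general the number of leading coefficients needed to determine $\gamma_f$ does grow linearly (Example \ref{ex:cusp}). Nevertheless, order zero suffices for many singular initial varieties.

\begin{theorem}[Singular initial varieties, see Theorem \ref{thm:singular}]\label{thm:B}
Let $Y$ be smooth and very affine, and suppose that $\init_wY$ is a reduced local complete intersection.
\begin{enumerate}
\item If $\init_wY$ is normal, the algebraic loop of $f\in L_wY$ depends only on the component of $\init_wY$ containing its initial term.
\item The variety $\init_wY$ has rational singularities if and only if, for every $m\geq1$, each of its connected components has irreducible preimage in $L_{mw}Y$.
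\end{enumerate}
\end{theorem}

Hence \eqref{eq:JKLT} holds whenever the initial varieties are connected local complete intersections with rational singularities. For the second bijection, ``normal'' can replace ``rational''. The complete intersection condition is automatic for hypersurfaces. Examples \ref{ex:cusp}, \ref{ex:quot} and \ref{ex:quartic} show that normality, the complete intersection condition and rationality cannot be omitted.

For a variety that need not be very affine, the role of $\Trop(Y)$ is played by the cone complex $\Sigma$ of a simple normal crossings (SNC) compactification $(X,D=\bigcup D_i)$. Call a morphism $\alpha:\PP^1\to X$ an \emph{essential affine line} if $\alpha(\AA^1)$ lies in one stratum of $(X,D)$ and $\deg\alpha^*\cO(D_i)\neq0$ for some $i$. In this setting we find the exact condition under which valuation data classify components.

\begin{theorem}[Cone complexes, see Theorem \ref{thm:cone}]\label{thm:C}
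For every smooth variety $Y=X\setminus D$ there are natural surjections
\[
\Sigma(\ZZ)\longrightarrow\pi_0(LY)\longrightarrow[S^1,Y^{\an}]^{\alg}.
\]
The first is a bijection if and only if $(X,D)$ has no essential affine line.
\end{theorem}

The second map is anticipated for affine $Y$ in \cite[Remark 2.3]{JKLT}. That remark also suggests that it is bijective for very affine $Y$. This is false, even for sch\"on surfaces (Example \ref{ex:conic}).

\subsection{Application to surfaces}
In dimension two, the affine lines can be accounted for completely.

\begin{theorem}[Surfaces, see Theorem \ref{thm:surface} and Example \ref{ex:quartic}]\label{thm:D}
Every smooth very affine surface has an SNC compactification for which
\[
\pi_0(LY)\cong\Sigma'(\ZZ)\ \sqcup\ \coprod_{j}\Bigl(\tfrac1{e_j}\ZZ_{>0}\setminus\ZZ\Bigr).
\]
Here the $e_j$ are the determinants of the twigs of $D$, and $\Sigma'$ is the subcomplex spanned by the components outside the twigs. In contrast, there are smooth very affine threefolds with the same tropicalization and diffeomorphic SNC compactifications for which $L_wY$ has different numbers of components.
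\end{theorem}

\subsection{Application to finite quotients}
Let a finite group $\Gamma$ act freely on $Y$. A loop in $Y/\Gamma$ has a monodromy $g\in\Gamma$ and a valuation $w$, well defined up to the action of $\Gamma$. The expectation in \cite[\S1.5]{JKLT} is that $[g,w]$ determines the algebraic loop. This fails already for $Y=\Gm^2$ (Example \ref{ex:klein}). The missing datum is a component of a fixed locus $\init_{g,w}Y\subset\init_wY$.

\begin{theorem}[Finite quotients, see Theorem \ref{thm:quot}]\label{thm:E}
If $Y$ is sch\"on, then
\[
\pi_0\bigl(L(Y/\Gamma)\bigr)\cong\Bigl(\coprod_{g,w}\pi_0(\init_{g,w}Y)\Bigr)\Big/\Gamma,
\]
and the algebraic loop determines $[g,w]$. For a linear action on the complement of an essential linear hyperplane arrangement, the components, the algebraic loops and the data $[g,w]$ that occur are all in bijection.
\end{theorem}

\subsection{Relation to earlier work}
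Bouaziz \cite{Bou} computed $\pi_0(LY)$ for smooth affine curves. Budur recovers this within a study of the cohomology of loop spaces \cite[Proposition 23.2]{Bud}. The local analogue of the algebraic loop map is the winding class of Koll\'ar and N\'emethi \cite{KN}, who treat short arcs on surface singularities. Contact loci of plane curves, and of hypersurfaces with rational singularities, are studied in \cite{BBLFP}. Ivanov \cite{Iva} shows that, for a proper model with no rational curves in its special fiber, perfect loops and arcs coincide. This is a version without boundary of the ``if'' direction of Theorem \ref{thm:C}. The absence of affine lines in all strata is the Mori hyperbolicity of Lu and Zhang \cite{LZ}. We credit the sources of our methods after the corresponding statements.

\subsection{Future directions}
Two questions remain open here. We do not determine the fibers of $\pi_0(LY)\to[S^1,Y^{\an}]^{\alg}$ in general. Also, if $\dim Y\ge3$ and essential affine lines are present, we do not describe the fibers of $\Sigma(\ZZ)\to\pi_0(LY)$ in terms of those lines. For very affine $Y$ they can be found, one tropical point at a time, from Theorem \ref{thm:A}.

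\subsection{Structure of the paper}
Section \ref{s:higher} retracts a space of approximate loops onto $L_wY$ and deduces Theorem \ref{thm:A}. Section \ref{s:sing} treats singular initial varieties. Section \ref{s:cone} proves the criterion for cone complexes, and Section \ref{s:surf} adapts its proof to surfaces. Finite quotients are the subject of Section \ref{s:quot}.

\subsection{Notation}
We write $F=\CC(\!(t)\!)$ and $\cO=\CC[[t]]$. A very affine variety $Y$ is irreducible of dimension $d$ and is embedded in its intrinsic torus $T=\Gm^n$. The scheme $\cY_w\subset T\times\AA^1$ is the closure of $\{(t^{-w}y,t): y\in Y,\ t\neq0\}$. Its special fiber $\init_wY$ always carries its scheme structure. A \emph{family} of loops over $\Spec A$ is a point of $Y(A(\!(t)\!))$. Two loops are \emph{equivalent} if they are joined by a chain of families over connected affine schemes of finite type. It is enough to use smooth connected affine curves.

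\section{Higher initial varieties}\label{s:higher}

In this section we show that each valuation stratum is a retract of the product of a higher initial variety with an infinite-dimensional affine space. This reduces the computation of its components to finite type.

\subsection{Recollections}
We use the following results of \cite{JKLT}.
\begin{enumerate}
\item[(a)] If $f$ is given by convergent Laurent series, then $\gamma_f$ is the class of its restriction to a small circle. If $Y$ is very affine, the image of $\gamma_f$ in $\pi_1(T^{\an})=X_*(T)$ is $w_f$. (Formula (2.1) and Proposition 4.1.)
\item[(b)] Equivalent loops in a smooth variety have the same algebraic loop. (Corollary 2.8.)
\item[(c)] For very affine $Y$, the space $|LY|$ is the topological disjoint union of the $|L_wY|$, and $f\mapsto t^{-w}f$ identifies $L_wY$ with the scheme of formal sections of $\cY_w$. (Theorem 3.7.)
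\end{enumerate}

\subsection{The Newton retraction}
Let $G$ be $\AA^n$ or $\Gm^n$, with coordinates $x_j$ and derivatives $\partial_j$, and let $P=\CC[G][t]$. A \emph{model} is a closed subscheme $\cX\subset G\times\AA^1$, with ideal $J\subset P$, that is smooth over $\AA^1\setminus\{0\}$.

\begin{defn}\label{def:defect}
The \emph{defect} of $\cX$ is the least $h\geq0$ for which there are $\ell_1,\dots,\ell_n\in J$ with
\begin{equation}\label{eq:defect}
\sum_j\ell_j\,\partial_jp\equiv t^hp\pmod{J^2}\qquad\text{for all }p\in J.
\end{equation}
We write $h(w)$ for the defect of $\cY_w$.
\end{defn}

Both sides of \eqref{eq:defect} are $P$-linear in $p$ modulo $J^2$, so it suffices to check generators. For $h=0$, the condition says that $J/J^2\to\Omega_{P/\CC[t]}\otimes P/J$ is split injective, which is equivalent to smoothness over $\AA^1$. Applying this over $\CC[t^{\pm1}]$ and clearing denominators shows that the defect is finite. Since $\cY_w$ is flat over $\AA^1$, we have $h(w)=0$ exactly when $\init_wY$ is smooth.

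Let $\Gr_k=\Gr_k(\cX)$ be the scheme of sections of $\cX$ modulo $t^{k+1}$, and let $\Gr_\infty$ be the scheme of formal sections. Define a scheme of approximate sections by
\[
Q_k(R)=\{x\in G(R[[t]]) : J(x)\subset(t^{k+1})\}.
\]
It contains $\Gr_\infty$. The coefficients of degree greater than $k$ are unconstrained, so $Q_k\cong\Gr_k\times\AA^\infty$.

\begin{lemma}\label{lem:newton}
Let $\cX$ have defect $h$. There is a morphism $r:Q_{2h}\to\Gr_\infty$ that is the identity on $\Gr_\infty$ and satisfies $r(x)\equiv x \pmod{t^{k+1-h}}$ for $x\in Q_k$ and $k\ge2h$.
\end{lemma}

\begin{proof}
For $x\in Q_k(R)$ with $k\ge2h$, put $\nu(x)=x-t^{-h}\ell(x)$. Then $\nu(x)\equiv x\pmod{t^{k+1-h}}$, so $\nu(x)\in G(R[[t]])$. For $p\in J$, Taylor's formula gives
\[
p(\nu(x))\equiv p(x)-t^{-h}\sum_j\ell_j(x)\,\partial_jp(x)\pmod{t^{2(k+1-h)}}.
\]
By \eqref{eq:defect}, the right side lies in $t^{-h}J(x)^2\subset(t^{2k+2-h})$. Since $2(k+1-h)\geq k+2$, we get $\nu(x)\in Q_{k+1}(R)$. The iterates of $\nu$ therefore converge $t$-adically to a section $r(x)$. The construction is functorial in $R$ and fixes exact sections.
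\end{proof}

\begin{remark}
This is Newton's method in the form due to Elkik \cite{Elk}; see also \cite[\S5.4]{GR}. Its use for arc spaces is well established \cite{Dri,Ngo}, and we claim no novelty for the lemma.
\end{remark}

\begin{prop}\label{prop:components}
Let $c$ be a connected component of $\Gr_{2h}$ and let $L_c$ be its preimage in $\Gr_\infty$. Then $L_c$ is nonempty if and only if $c$ meets the image of $\Gr_{3h}$. In that case $L_c$ is connected, it is irreducible if $c$ is, and any two of its complex points lie in the image of a morphism $c\times\AA^1\to L_c$.
\end{prop}

\begin{proof}
If $x\in Q_{3h}$, then $r(x)\equiv x\pmod{t^{2h+1}}$. This proves the first claim. The set $r(c\times\AA^\infty)$ is connected and contains $L_c$, which is open and closed in $\Gr_\infty$. If $L_c$ is nonempty, the two sets are therefore equal. This gives connectedness and irreducibility. Finally, any two complex points of $c\times\AA^\infty$ lie on the product of $c$ with a line, and we restrict $r$ to this product.
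\end{proof}

\begin{cor}\label{cor:affine}
Let $Y$ be a smooth affine variety. Then $\pi_0(LY)$ is the set of equivalence classes in $Y(F)$. In particular, $\gamma_f$ is constant on components, and every component contains a convergent loop.
\end{cor}

\begin{proof}
Embed $Y$ in $\AA^n$, and let $\cX_a$ be the closure of $\{(t^ay,t):y\in Y,\ t\ne0\}$. Then $LY$ is the increasing union of the schemes $\Gr_\infty(\cX_a)$. By Proposition \ref{prop:components}, each has finitely many components, and the complex points of a component are equivalent. Thus $\pi_0(LY)=\varinjlim\pi_0(\Gr_\infty(\cX_a))$, and the first claim follows. The second follows from (b). By Artin approximation \cite[Theorem 1.10]{Art}, every section is congruent modulo $t^{2h+1}$ to a convergent one. This gives the last claim.
\end{proof}

This answers the question at the end of \cite[\S2]{JKLT}. For a smooth variety $Y$ that is not affine, we \emph{define} $\pi_0(LY)$ to be the set of equivalence classes.

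\subsection{Main result}

\begin{theorem}\label{thm:general}
Let $Y$ be a smooth very affine variety. For every $w\in\Trop(Y)(\ZZ)$, truncation gives a bijection $\pi_0(L_wY)\to\cT_w$, and $\gamma_f$ depends only on $w_f$ and the class of $f$ in $\cT_{w_f}$. There is a constant $C$, depending only on $Y\subset T$, such that $h(w)\le C\|w\|$.
\end{theorem}

\begin{proof}
The first two claims follow from (b), (c) and Proposition \ref{prop:components}, since $\init^{(k)}_wY=\Gr_k(\cY_w)$.

For the bound, let $I$ be the ideal of $Y$. There is a finite set $\mathcal G\subset I$ whose initial forms generate $\init_wI$ for every $w$, obtained from a universal Gr\"obner basis \cite[\S\S2.5--2.6]{MS}. For $0\ne p\in\CC[T]$ put $p^*=p(t^wx)$ and $p_w=t^{-a(p)}p^*$, where $a(p)$ is the least exponent of $t$ in $p^*$. The $p_w$ with $p\in\mathcal G$ generate a subideal $J'$ of the ideal $J$ of $\cY_w$. The two ideals agree after inverting $t$ and also modulo $t$. Since $P/J$ has no $t$-torsion, the module $J/J'$ is divisible by $t$. It is also killed by a power of $t$, so $J'=J$.

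As $Y$ is smooth, there are $\ell_j\in I$ and $c_{pqq'}\in\CC[T]$, independent of $w$, with
\[
\sum_j\ell_j\partial_jp-p=\sum_{q,q'\in\mathcal G}c_{pqq'}\,qq'\qquad(p\in\mathcal G).
\]
Substituting $t^wx$ for $x$ gives
\[
\sum_jt^{-w_j}\ell_j^*\,\partial_jp_w-p_w=\sum_{q,q'}t^{a(q)+a(q')-a(p)}c_{pqq'}^*\,q_wq'_w.
\]
All exponents of $t$ here are $O(\|w\|)$. Multiplying by $t^h$ for a suitable $h=O(\|w\|)$ clears the denominators and gives \eqref{eq:defect}.
\end{proof}

\section{Algebraic loops and singular initial varieties}\label{s:sing}

In this section we give conditions under which the higher initial varieties are not needed. We then show by examples why each condition is imposed.

\subsection{Main result}

\begin{theorem}\label{thm:singular}
Let $Y$ be a smooth very affine variety and let $w\in\Trop(Y)(\ZZ)$. Suppose that $Y_0=\init_wY$ is a reduced local complete intersection.
\begin{enumerate}
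\item If $Y_0$ is normal, then any two loops in $L_wY$ with initial terms in the same connected component of $Y_0$ have the same algebraic loop.
\item $Y_0$ has rational singularities if and only if, for every $m\ge1$ and every connected component $c$ of $Y_0=\init_{mw}Y$, the preimage of $c$ in $L_{mw}Y$ is irreducible. In that case $\pi_0(L_wY)\cong\pi_0(Y_0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) rests on Hamm's theorem that the Milnor fiber of an isolated complete intersection singularity of dimension $k$ is $(k-1)$-connected \cite{Ham}, \cite[(5.8)]{Loo}. Part (2) rests on Musta\c t\u a's theorem that a local complete intersection variety has rational singularities if and only if all its jet schemes are irreducible \cite[Theorem 0.1]{Mus}. Our proof of the ``if'' direction of (2) follows the method of de Fernex and Docampo \cite{dFD}, which is applied to contact loci in smooth varieties in \cite{BBLFP}.
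\end{remark}

\begin{cor}\label{cor:bij}
If all initial varieties of $Y$ are connected normal local complete intersections, then $\Trop(Y)(\ZZ)\cong[S^1,Y^{\an}]^{\alg}$. If they also have rational singularities, then both bijections \eqref{eq:JKLT} hold.
\end{cor}

\begin{proof}
Smooth points of $\init_wY$ lift to loops, so every integral tropical point occurs. Now apply the theorem together with (a) and (c).
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular}}
Let $S$ be the singular locus of $Y_0$. By flatness, $\cY_w$ is smooth over $\AA^1$ outside $S$, and near any point of $Y_0$ it is cut out by $n-d$ equations. Over $Y_0\setminus S$ the maps $\Gr_{k+1}\to\Gr_k$ are affine space bundles. Hence a connected component of $Y_0\setminus S$ has irreducible preimage in $\Gr_k$, of dimension $(k+1)d$, and nonempty irreducible preimage in $L_wY$.

\subsubsection{Normal initial varieties}
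Suppose that $Y_0$ is normal, and let $c$ be a connected component. Then $c\setminus S$ is connected, so all loops with initial term in $c\setminus S$ have the same algebraic loop. It remains to show that a loop $f=t^wx(t)$ with $x(0)\in c\cap S$ has this algebraic loop too. Note that $d\ge2$ in this case. By Artin approximation and Theorem \ref{thm:general}, we may assume that $x(t)$ converges.

Let $\Lambda\subset\CC^n$ be a general linear subspace of codimension $d-2$. For small $t$ put
\[
Z_t=\{z\in\Lambda:(x(t)+z,t)\in\cY_w\}.
\]
Since $\dim S\le d-2$, Bertini's theorem shows that $(Z_0,0)$ is an isolated complete intersection singularity of dimension two, and that its points $z\neq0$ near $0$ give smooth points of $Y_0$. The $Z_t$ form a deformation of it.

Now apply Bertini's theorem over the field of convergent Laurent series. A general translate $x(t)+\Lambda$ is transverse to the generic fiber of $\cY_w$, including at the point $x(t)$. We may take $\Lambda$ to be defined over $\CC$, because complex points are Zariski dense in the Grassmannian over this field. The Jacobian criterion involves only finitely many convergent series, so $Z_t$ is smooth for all small $t\neq0$.

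Choose a Milnor ball $\mathbb B$ for $Z_0$. For small $\rho>0$, the space
\[
M=\{(z,t):|t|=\rho,\ z\in Z_t\cap\mathbb B\}
\]
is a fiber bundle over the circle. Its fiber is the Milnor fiber of $Z_0$, which is simply connected by Hamm's theorem. Hence any two sections of $M$ are homotopic.

One section is $z=0$. Another is obtained by restricting a holomorphic section $z(t)$ through a point $z(0)\neq0$ of $Z_0$ in the interior of $\mathbb B$. The map $M\to Y^{\an}$, $(z,t)\mapsto t^w(x(t)+z)$, sends the first section to $\gamma_f$. It sends the second to the algebraic loop of a loop with initial term in $c\setminus S$. This proves (1).

\subsubsection{Rational singularities imply irreducibility}
Suppose that $Y_0$ has rational singularities. It is enough to treat $m=1$, since the argument applies equally to $mw$. For $\lambda\in\CC$, let $W_\lambda$ be the scheme of $k$-jets $x(t)$ in $T$ such that $x(0)\in S$ and $(x(t),\lambda t)$ lies in $\cY_w$ modulo $t^{k+1}$. These are the fibers of a scheme $W\to\AA^1$ of finite type.

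The fiber $W_1$ is the part of $\Gr_k$ over $S$. The fiber $W_0$ is the part of the $k$-th jet scheme of $Y_0$ over $S$. By Musta\c t\u a's theorem, applied to each component of $Y_0$, we have $\dim W_0<(k+1)d$.

The multiplicative monoid $\AA^1$ acts on $W$ by $a\cdot(\lambda,x(t))=(a\lambda,x(at))$. If $K\subset W_1$ is irreducible, the closure of $\AA^1\cdot K$ is irreducible of dimension $\dim K+1$ and meets $W_0$. Therefore
\[
\dim W_1\le\dim W_0<(k+1)d.
\]
On the other hand, $\Gr_k$ is locally cut out by $(k+1)(n-d)$ equations in a smooth variety of dimension $(k+1)n$. So each of its irreducible components has dimension at least $(k+1)d$, and none lies over $S$. It follows that every connected component of $Y_0$ has irreducible preimage in $\Gr_k$. Taking $k=2h(w)$, we conclude by Proposition \ref{prop:components}.

\subsubsection{Irreducibility implies rational singularities}
Suppose that the irreducibility condition holds, but that $Y_0$ does not have rational singularities. We construct a model on which a volume form has nonpositive order, and then derive a contradiction from a degenerating family of loops.

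\emph{The model.} The variety $\cY_w$ is a local complete intersection and is smooth outside $S$, so it is normal and Gorenstein. If the pair $(\cY_w,Y_0)$ were purely log terminal, then $Y_0$ would be normal and Kawamata log terminal, and hence have rational singularities \cite[5.50, 5.51, 5.22]{KM}. So there is a divisor $E$ over $\cY_w$, with center in $S$, whose log discrepancy $a$ satisfies $a\le0$.

Pass to an affine neighborhood of the generic point of this center. Choose it so that it meets only one connected component of $Y_0$, and so that the relative dualizing sheaf has a generator $\omega$. Then $\omega\wedge dt/t$ has order $a-1$ along $E$.

Put $m=\ord_Et$, adjoin an $m$-th root of $t$, and call this root $t$ again. The neighborhood becomes an affine open subset $\cX=\Spec B$ of $\cY_{mw}$. A valuation $E'$ extending $E$ is unramified over $E$ and has uniformizer $t$. Consequently $\omega=t^a\omega'$, where $\omega'$ generates the relative canonical sheaf at $E'$.

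Every element of $\cO_{E'}$ is a quotient $b/b'$ with $b,b'\in B[1/t]\cap\cO_{E'}$ and $b'$ a unit of $\cO_{E'}$. We can therefore choose a finitely generated algebra $B\subset B'\subset B[1/t]$ of which $\cO_{E'}$ is a localization. We may assume that $B'$ contains $g/t$ for all $g$ in the ideal of $S\cap\cX$. The scheme $\cU=\Spec B'$ is smooth over $\AA^1$ at the point $\eta$ defined by $E'$, which is a generic point of the special fiber $\cU_0$. Let $K$ be an algebraic closure of $\CC(\eta)$, and lift $\Spec K\to\cU_0$ to a section $\phi_0:B'\to K[[t]]$.

\emph{The family.} By assumption, the sections with initial term outside $S$ are dense in $\Gr_\infty(\cX)$. Let $h$ be the defect of $\cX$ in some affine embedding. Curve selection in the finite type scheme $\Gr_{2h}(\cX)_K$ gives a $K[[s]]$-point with special point the truncation of $\phi_0$ and generic point lying outside $S$. Complete it to a point of $Q_{2h}$ using the higher coefficients of $\phi_0$, and apply Lemma \ref{lem:newton}. We obtain
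\[
\phi:B\to K[[s,t]],\qquad\phi|_{s=0}=\phi_0,
\]
whose generic initial term lies outside $S$. In particular, $\phi(B')\not\subset K[[s,t]]$.

For generators $y_j$ of $B'$, write $\phi(y_j)=\sum c_{jpq}s^pt^q\in K[[s]](\!(t)\!)$. We have $c_{j0q}=0$ for $q<0$. Hence
\[
\rho=\max\{-q/p:\ p\geq1,\ c_{jpq}\ne0\}
\]
is a positive rational number; the maximum exists because $q$ is bounded below. Let $e$ be its denominator. The substitution $s=\sigma t^\rho$ turns $\phi$ into a homomorphism $\psi:B'\to K[\sigma][[t^{1/e}]]$. Its reduction $\bar\psi:\AA^1_K\to\cU_0$ depends nontrivially on $\sigma$, and at $\sigma=0$ it is the given point $\Spec K\to\cU_0$. So $\bar\psi$ also sends the generic point to $\eta$.

\emph{The contradiction.} Let $\delta_1,\dots,\delta_d$ be a basis of $\operatorname{Der}_\CC K$, acting on coefficients, and let $\delta_I$ denote any $d-1$ of these derivations. The element $\phi^*\omega(\partial_s,\delta_I)$ lies in $K[[s]](\!(t)\!)$. It also lies in $K(\!(s)\!)[[t]]$, because the generic member of the family passes through the smooth locus of $\cX\to\AA^1$. It therefore lies in $K[[s,t]]$. Since $\partial_\sigma=t^\rho\partial_s$ and $\rho-a>0$, the element
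\[
\psi^*\omega'(\partial_\sigma,\delta_I)=t^{\rho-a}\,\phi^*\omega(\partial_s,\delta_I)\big|_{s=\sigma t^\rho}
\]
vanishes modulo $t^{1/e}$.

The vectors $\delta_i\bar\psi$ form a basis of the tangent space of $\cU_0$ at $\sigma=0$, hence also generically. The reduction of $\omega'$ is a volume form at $\eta$. The vanishing for all $I$ thus forces $\partial_\sigma\bar\psi=0$, a contradiction. \qed

\subsection{Examples}

\begin{exam}
Let $k\ge3$ and $p=\sum_{i<j\le k}(x_i-1)(x_j-1)$. Let $Y\subset\Gm^{k+1}$ be the graph of $p$ over $\{p\neq0\}\subset\Gm^k$. Each initial variety is either the graph of a face polynomial of $p$, or the product of $\Gm$ with the zero set of a face polynomial. Up to monomials, the proper faces give polynomials of degree at most one, forms $\sum_{i<j}x_ix_j$ in at least three of the variables, and restrictions of $p$ to coordinate subspaces. Their zero sets in the torus are smooth and connected, or empty. The zero set of $p$ is irreducible with one ordinary double point. So $Y$ is not sch\"on, but \eqref{eq:JKLT} holds by Corollary \ref{cor:bij}.
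\end{exam}

\begin{exam}[Normality and linear growth]\label{ex:cusp}
Let $\Delta=4a^3+27b^2$, and let $Y$ be the open subset of $\AA^2$ on which $1+a$, $1+b$ and $\Delta$ are invertible. Use these three units as coordinates, and take $w=(0,0,6k+2)$ with $k\ge1$. Then $\init_wY$ is the product of $\Gm$ with an open part of the cuspidal cubic. It is a reduced irreducible hypersurface.

Let $f$ be the loop $(a,b)=(0,t^{3k+1})$. Let $f'$ be the loop for which $z^3+az+b$ has roots $t^k(1+t)$, $t^k(1-t)$ and $-2t^k$, reparametrized so that $\Delta=27t^{6k+2}$. Both loops have valuation $w$, and $t^{-w}f\equiv t^{-w}f'\pmod{t^{2k}}$. However, $\gamma_f$ permutes the three roots cyclically, whereas $\gamma_{f'}$ fixes them. So $\gamma_f\ne\gamma_{f'}$.
\end{exam}

\begin{exam}[Complete intersections]\label{ex:quot}
Let $q=\xi_1^2+\dots+\xi_4^2$, and let $\widetilde Y\subset\AA^4$ be the open subset on which $q$ and the ten functions $1+\xi_i\xi_j$, $i\le j$, are invertible. These functions embed the smooth variety $Y=\widetilde Y/\{\pm1\}$ in its intrinsic torus. Let $w$ be $1$ on $q$ and $0$ on the other coordinates. Then $\init_wY$ is the product of $\Gm$ with an open part of $\{q=0\}/\{\pm1\}$. It is irreducible and has rational singularities. The loops $\xi=(t^{1/2},0,0,0)$ and $\xi=(2,\sqrt{t-4},0,0)$ both have valuation $w$. Only the second lifts to $\widetilde Y$, so their algebraic loops differ.
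\end{exam}

\begin{exam}[Different components with the same algebraic loop]\label{ex:conic}
Let $q(x,y)$ be a general polynomial of degree two. The surface $Y=\{z=q(x,y)\}\subset\Gm^3$ is sch\"on. It is the complement in $\PP^2$ of a nodal curve consisting of three lines and a conic. The complement of a nodal plane curve has abelian fundamental group \cite{Del}, so $\pi_1(Y^{\an})=H_1(Y^{\an},\ZZ)\cong X_*(T)$. Hence $\gamma_f$ depends only on $w_f$. But for $w=(1,0,1)$, the variety $\init_wY=\{q(0,y)=0\}$ has two components, and so does $L_wY$.
\end{exam}

\section{Cone complexes and affine lines}\label{s:cone}

In this section $Y$ is any smooth variety, and $X$ is a smooth proper compactification with SNC boundary $D=D_1\cup\dots\cup D_r$. We show that contact orders can jump in a family of loops exactly when there is an essential affine line.

\subsection{Main result}
For $I\subset\{1,\dots,r\}$, let $D_I^\circ$ be the set of points lying on $D_i$ exactly when $i\in I$. A \emph{stratum} is a connected component of some $D_I^\circ$; in particular, $Y$ is a stratum. The set $\Sigma(\ZZ)$ consists of the pairs $(Z,m)$, where $m\in\ZZ_{\ge0}^r$ and $Z$ is a component of $D^\circ_{\operatorname{supp}m}$. A loop in $Y$ extends to an arc in $X$. Its \emph{type} is the pair formed by the stratum containing the center of the arc and the vector of contact orders with the $D_i$.

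\begin{theorem}\label{thm:cone}
Every element of $\Sigma(\ZZ)$ is the type of a loop, and loops of the same type are equivalent. The resulting surjection $\Sigma(\ZZ)\to\pi_0(LY)$ is a bijection if and only if $(X,D)$ has no essential affine line.
\end{theorem}

Together with (b), this gives Theorem \ref{thm:C}.

\begin{remark}
For a tropical compactification of a sch\"on variety, $\Sigma(\ZZ)$ is $\coprod_w\pi_0(\init_wY)$ \cite[\S4.3]{JKLT}. The strata lie in tori, so they contain no affine lines. The theorem therefore contains \cite[Theorem 3.7(4)]{JKLT}. The idea of producing a family of arcs by deforming a rational curve in an exceptional divisor goes back to Ishii and Koll\'ar \cite{IK}. We use a logarithmic version of it.
\end{remark}

\subsection{Proof of Theorem \ref{thm:cone}}

\subsubsection{Loops of a given type}\label{sss:type}
Fix $(Z,m)$. We can cover $Z$ by affine open sets $U\subset X$ with \'etale coordinates $z_1,\dots,z_d$ such that the components of $D\cap U$ are $\{z_j=0\}$ for $j\le k$, and their intersection is $Z\cap U$. An arc centered in $U$ is determined by its center and the series $z_j(t)$, whose nonconstant coefficients can be chosen freely. So the loops of type $(Z,m)$ centered in $U$ are parametrized by the irreducible scheme $(Z\cap U)\times\Gm^k\times\AA^\infty$. Any two of them lie in a family over $(Z\cap U)\times\Gm^k\times\AA^1$. Since $Z$ is irreducible, any two of the sets $Z\cap U$ meet. This proves the first assertion.

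\subsubsection{Families of loops}\label{sss:tree}
Consider a family over a smooth connected affine curve $\Spec A$. It defines a rational map from the regular surface $\Spec A[[t]]$ to $X$. After finitely many blow-ups of points over $t=0$, we obtain a morphism $\phi:\widetilde S\to X$.

The dual graph of $\dv(t)$ on $\widetilde S$ is a tree. We root it at the strict transform of $\Spec A$; its other vertices are exceptional curves, each isomorphic to $\PP^1$. For an exceptional curve $C$, let $C^\circ\cong\AA^1$ be the complement of the point where $C$ meets its parent. The divisors $\phi^*D_i$ are supported on $\dv(t)$. For any vertex $C$, put
\[
\mu_i(C)=\ord_C(\phi^*D_i)/\ord_C(t),\qquad\mu=(\mu_1,\dots,\mu_r).
\]
An exceptional curve $C$ satisfies $C\cdot\dv(t)=0$. Therefore
\begin{equation}\label{eq:balance}
C\cdot\phi^*D_i=\sum_{C'\text{ adjacent to }C}\ord_{C'}(t)\,\bigl(\mu_i(C')-\mu_i(C)\bigr).
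\end{equation}
If every child $C'$ of $C$ has $\mu(C')=\mu(C)$, then $\phi(C^\circ)$ lies in a single stratum. Indeed, it lies in $D_I^\circ$ for $I=\operatorname{supp}\mu(C)$.

Suppose that there is no essential affine line. We claim that $\mu$ takes the same value on each exceptional curve $C$ and on its parent. Arguing by induction from the leaves, we may assume that $\mu(C')=\mu(C)$ for all children $C'$. Then $\phi(C^\circ)$ lies in a stratum, so $C\cdot\phi^*D_i=0$ for all $i$. The claim follows from \eqref{eq:balance}.

Thus $\phi^*D_i=\mu_i\dv(t)$ for constants $\mu_i$, and the connected curve $\dv(t)$ maps into one stratum. All loops in the family therefore have the same type. Hence $\Sigma(\ZZ)\to\pi_0(LY)$ is injective.

\subsubsection{The family attached to an affine line}
Let $\alpha$ be an essential affine line with $\alpha(\AA^1)\subset D_I^\circ$, and put $\delta_i=\deg\alpha^*\cO(D_i)$. For $i\notin I$ we have $\alpha^*D_i=\delta_i\cdot\infty$ with $\delta_i\ge0$. Let $\Theta=T_X(-\log D)$. Choose $b\geq2$ so large that $b+\delta_i>0$ for all $i$ and
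\begin{equation}\label{eq:vanish}
H^1(\PP^1,\alpha^*\Theta\otimes\cO(j))=0\qquad\text{for all }j\ge b-1.
\end{equation}

Let the $b$-th roots of unity act by scalars on $\CC[s,t]$, let $R$ be the ring of invariants, and let $V\to\Spec R$ be the minimal resolution. Its exceptional curve $C$ satisfies $C^2=-b$. Let $G\cong\AA^1$ be the strict transform of $\{t=0\}$. Then $\dv(t^b)=C+bG$. Identify $C$ with $\PP^1$ so that $C\cap G=\infty$, and define effective divisors
\[
E_i=\begin{cases}C+(b+\delta_i)G,&i\in I,\\ \delta_iG,&i\notin I.\end{cases}
\]
They satisfy $C\cdot E_i=\delta_i$. Let $V_k\subset V$ be the subscheme $k(C+G)$.

Extend $\alpha$ to $\phi_1:V_1\to X$ by making it constant on $G$. Line bundles on $V_1$ are classified by their degree on $C$, so $\phi_1^*\cO(D_i)\cong\cO(E_i)|_{V_1}$. These isomorphisms can be chosen to match the canonical sections:
\begin{itemize}
\item for $i\in I$, both sections are zero;
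\item for $i\notin I$ with $\delta_i>0$, both vanish on $G$ and have divisor $\delta_i\cdot\infty$ on $C$;
\item in the remaining case, both vanish nowhere.
\end{itemize}

The $D_i$ define a smooth representable morphism $X\to[\AA^r/\Gm^r]$ with relative tangent bundle $\Theta$. The $E_i$ define a morphism $V\to[\AA^r/\Gm^r]$, and we have just lifted it to $X$ over $V_1$. The obstruction to extending a lift from $V_k$ to $V_{k+1}$ lies in
\[
H^1\bigl(V_1,\phi_1^*\Theta\otimes\cO(-k(C+G))\bigr)=H^1\bigl(\PP^1,\alpha^*\Theta\otimes\cO(k(b-1))\bigr),
\]
where the equality holds because $G$ is affine. This group vanishes by \eqref{eq:vanish}, so we obtain compatible lifts on all the $V_k$.

Let $\widehat R$ be the $t^b$-adic completion of $R$. The scheme $\widehat V=V\otimes_R\widehat R$ is proper over $\widehat R$. By Grothendieck's existence theorem \cite[5.1.4, 5.4.1]{EGA}, the lifts come from a morphism $\phi:\widehat V\to X$ with $\phi^*D_i=E_i$. It restricts to $\Spec\widehat R[t^{-b}]\to Y$. Composing with $\widehat R[t^{-b}]\to\CC[s](\!(t)\!)$ gives a family of loops over the line with coordinate $s$.

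For $s\neq0$, the corresponding arc in $V$ meets $G$ transversally and misses $C$. For $s=0$, it has contact order $b$ with $C$ and misses $G$. Writing $1_I$ for the indicator vector of $I$, the contact orders with the $D_i$ are therefore $b\,1_I+\delta$ and $b\,1_I$ respectively. Since $\delta\ne0$, two different types give the same element of $\pi_0(LY)$. \qed

\section{Very affine surfaces}\label{s:surf}

In this section we compute $\pi_0(LY)$ for every smooth very affine surface. We first contract the chains of boundary curves that produce affine lines, and then repeat the argument of \S\ref{sss:tree} on the resulting singular surface.

\subsection{Twigs}
Consider the SNC compactifications $(X,D)$ for which $Y\subset T$ extends to a morphism $\pi:X\to(\PP^1)^n$. Fix one with the fewest boundary components. The divisor $D$ is connected because $Y$ is affine. A \emph{twig} is a maximal chain $E_1,\dots,E_k$ of rational components of $D$ such that $E_1$ meets the rest of $D$ in one point and every other $E_j$ meets it in two points.

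\begin{lemma}
The morphism $\pi$ contracts every twig, and every curve in a twig has self-intersection at most $-2$. The twigs are disjoint, and each meets exactly one further component of $D$.
\end{lemma}

\begin{proof}
Suppose that $E_a$ is the first member of a twig that is not contracted, and let $x:X\to\PP^1$ be a coordinate that is nonconstant on it. The fibers $x^{-1}(0)$ and $x^{-1}(\infty)$ are disjoint, are supported on $D$, and both meet $E_a$. So $a\geq2$, and one of them contains $E_{a-1}$. Then $E_1\cup\dots\cup E_{a-1}$ is a connected component of that fiber, and so it supports a nonzero effective divisor of square zero. This is impossible, because the curves contracted by $\pi$ have negative definite intersection matrix.

A $(-1)$-curve in a twig could be contracted while keeping $\pi$ and the SNC property, contrary to minimality. So all self-intersections are at most $-2$. Two twigs can meet only if $D$ is a chain of rational curves. In that case the argument above shows that $\pi$ contracts all of $D$. Then no coordinate has both a zero and a pole, which is absurd.
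\end{proof}

Contracting the twigs gives a normal projective surface $X'$ with boundary $D'$. Near the image $p$ of a twig, the pair $(X',D')$ is analytically the quotient of $(\CC^2,\{y=0\})$ by
\[
(x,y)\mapsto(\zeta^ax,\zeta y),\qquad\zeta^e=1,\quad\gcd(a,e)=1;
\]
see \cite[Theorem 4.15]{KM}. Here $e=e_p=\det(-E_i\cdot E_j)\ge2$ is the \emph{determinant} of the twig. The component $B$ of $D'$ through $p$ is smooth, with local coordinate $x^e$. It is $\QQ$-Cartier, and $eB$ is locally defined by $y^e$. We write $B^\circ$ for the complement in $B$ of the other components of $D'$.

\subsection{Main result}
Let $\Sigma'(\ZZ)\subset\Sigma(\ZZ)$ consist of the types with contact order zero along all twigs. If the center of a loop in $X'$ is a smooth point, its \emph{reduced type} is its type. Otherwise the center is a singular point $p\in B$, and the loop has a contact order $q\in\frac1{e_p}\ZZ_{>0}$ with $B$. Its reduced type is then $(p,q)$ if $q\notin\ZZ$. If $q\in\ZZ$, it is the element of $\Sigma'(\ZZ)$ with contact order $q$ along $B$ and zero along all other components.

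\begin{theorem}\label{thm:surface}
The reduced type gives a bijection
\[
\pi_0(LY)\xrightarrow{\ \sim\ }\Sigma'(\ZZ)\ \sqcup\ \coprod_{p\in\operatorname{Sing}X'}\Bigl(\tfrac1{e_p}\ZZ_{>0}\setminus\ZZ\Bigr).
\]
\end{theorem}

\begin{proof}
\emph{Loops with the same reduced type lie in one component.} The loops centered at $p$ with contact order $q$ are the images of the pairs $(x,y)$ with $y\in t^q\cO^\times$ and $x\in t^{aq}F$ of positive valuation. They form the image of a morphism $\Gm\times\AA^\infty\to LY$. So they exist and lie in one component.

If $q\in\ZZ$, then $(x,y)=(s,t^q)$ defines a morphism $\Spec\CC[[s]]\to LY$. Its closed point is one of these loops. Its generic point is a loop with contact order $q$ centered at the generic point of $B$, so it belongs to one of the irreducible families of \S\ref{sss:type}. Together with Theorem \ref{thm:cone}, this proves the claim.

\emph{The reduced type is constant in families.} Take a family over a smooth connected affine curve, and resolve it to $\phi:\widetilde S\to X'$ as in \S\ref{sss:tree}. Define $\mu$ using the $\QQ$-Cartier components of $D'$. Formula \eqref{eq:balance} remains valid.

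It suffices to show that $\phi$ contracts every exceptional curve. Indeed, $\mu$ is then constant by \eqref{eq:balance}, and the centers of the loops form a morphism from the base curve to a stratum of $(X',D')$. If the contact order is not an integer, all these centers are singular points, so they coincide.

Suppose that some exceptional curve is not contracted. Replace $t$ by $t^m$ and choose a resolution dominating $\widetilde S$. The new noncontracted exceptional curves are those that dominate old ones, and their values of $\mu$ are multiplied by $m$. We may thus assume that $\mu$ is integral on all noncontracted exceptional curves.

Let $C$ be such a curve farthest from the root. Its descendants are contracted, so by \eqref{eq:balance} they have the same value of $\mu$ as $C$. Hence $C^\circ\cong\AA^1$ maps nonconstantly to a stratum. This stratum is not $Y$, which is very affine, so it is some $B^\circ$. We have $B\neq D'$, because $Y$ has nonconstant units. Thus $B^\circ$ is affine, and so $B^\circ\cong\AA^1$. Since $B$ does not belong to a twig, at least two twigs are attached to it. That is, $B^\circ$ contains two singular points of $X'$.

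Let $c\in C^\circ$ map to a singular point $p$, and let $q\in\ZZ$ be the value of $\mu(C)$ on $B$. In the complete local ring of $\widetilde S$ at $c$, the function $\phi^*(y^e)$ is $t^{eq}$ times a unit, so it is an $e$-th power. Now $x^e=(xy^{-a})^e(y^e)^a$, where $xy^{-a}$ is invariant. Hence $\phi^*(x^e)$ is an $e$-th power in the fraction field, and by normality in the ring itself. So $C^\circ\to B^\circ$ is ramified at $c$.

We have found a polynomial, of degree $N\ge1$ say, that is ramified at every point over two distinct values. Its derivative then has at least $N/2+N/2=N$ zeros, counted with multiplicity. This is impossible.
\end{proof}

\subsection{Threefolds}

\begin{exam}\label{ex:quartic}
Let $q(\xi_1,\xi_2,\xi_3)$ define a smooth plane quartic. Let $Y_q\subset\AA^3$ be the open subset on which the three functions $1+\xi_i$ and $q$ are invertible. Compactify it by the blow-up of $\PP^3$ at the origin. The boundary consists of four planes, the exceptional divisor and the strict transform of the cone $\{q=0\}$. It is SNC for $q$ in a Zariski open set, which by Kleiman transversality contains a linear transform of every smooth quartic. Over this connected open set the pairs $(X,D)$ form a smooth SNC family. So they are diffeomorphic, and they have the same cone complex and the same tropicalization.

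Take $w=(0,0,0,4)$. We claim that $L_wY_q$ is connected if the quartic has a hyperflex, that is, a line meeting it in a single point, and that it has two components otherwise. The Fermat quartic has a hyperflex and a general quartic does not, so both cases occur.

The stratum consists of loops of exactly two types, given by $\xi(0)=0$ and $\xi(0)\ne0$. If a hyperflex line is spanned by a point $a$ of the quartic and a point $b$, then $q(sa+tb)=q(b)t^4$. So $\xi=sa+tb$ joins the two types.

Conversely, if $L_wY_q$ is connected, some family over a smooth connected curve contains both types. Expand it at a member with $\xi(0)=0$. This gives $\xi\in\CC[[s,t]]^3$ such that $q(\xi)$ is $t^4$ times a unit, and
\[
\xi(s,0)=s^ka+\cdots,\qquad\xi(0,t)=tb+\cdots,
\]
with $k\ge1$, $a\neq0$ and $q(b)\ne0$. Give $s$ weight $1$ and $t$ weight $k$. Comparing terms of lowest weight yields $q(s^ka+tb)=q(b)t^4$. So $a$ and $b$ span a hyperflex line.

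Here $\init_wY_q$ is a connected normal hypersurface. Thus normality does not suffice to give $\pi_0(L_wY)\cong\pi_0(\init_wY)$.
\end{exam}

\section{Finite quotients}\label{s:quot}

In this section a finite group $\Gamma$ of order $e$ acts freely on a smooth sch\"on very affine variety $Y$. We classify the components of $L(Y/\Gamma)$ by fixed loci in the initial varieties of $Y$.

\subsection{Twisted initial varieties}
Restriction identifies the units of $T$ with those of $Y$. The action of $\Gamma$ therefore extends to $T$, each element acting by a group automorphism followed by a translation. In particular, $\Gamma$ acts on $X_*(T)$.

Put $t=u^e$ and $\zeta=e^{2\pi i/|\Gamma|}$. A loop $f$ in $Y/\Gamma$ lifts to some $\tilde f\in Y(\CC(\!(u)\!))$, and $\tilde f(\zeta u)=g\tilde f(u)$ for a unique $g\in\Gamma$. The $u$-adic valuation $w$ of $\tilde f$ is fixed by $g$. Writing $\tilde f=u^wx(u)$, the equivariance condition becomes
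\begin{equation}\label{eq:twist}
x(\zeta u)=\theta\,x(u),\qquad\text{where }\theta(x)=\zeta^{-w}g(x).
\end{equation}
For any pair $(g,w)$ with $gw=w$, we have $\theta^e=1$, and $(x,u)\mapsto(\theta x,\zeta u)$ preserves $\cY_w$.

\begin{defn}
The \emph{twisted initial variety} $\init_{g,w}Y$ is the fixed locus of $\theta$ on $\init_wY$.
\end{defn}

It is smooth, possibly empty, and contains $x(0)$. Replacing $\tilde f$ by $k\tilde f$, for $k\in\Gamma$, replaces $(g,w,x(0))$ by $(kgk^{-1},kw,kx(0))$. We write $[g,w]$ for the orbit of $(g,w)$.

\begin{theorem}\label{thm:quot}
\begin{enumerate}
\item The initial term of a lift defines a bijection
\[
\pi_0\bigl(L(Y/\Gamma)\bigr)\xrightarrow{\ \sim\ }\Bigl(\coprod_{gw=w}\pi_0(\init_{g,w}Y)\Bigr)\Big/\Gamma.
\]
\item The algebraic loop $\gamma_f$ determines $[g,w]$.
\item If every nonempty $\init_{g,w}Y$ is connected, then the components of $L(Y/\Gamma)$, the algebraic loops in $Y/\Gamma$, and the orbits $[g,w]$ with $\init_{g,w}Y\ne\emptyset$ are in bijection. This holds when $\Gamma$ acts linearly on the complement of an essential linear hyperplane arrangement.
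\end{enumerate}
\end{theorem}

\begin{proof}
(1) The solutions of \eqref{eq:twist} are the fixed points of the automorphism $x(u)\mapsto\theta^{-1}x(\zeta u)$ of $\Gr_\infty(\cY_w)$. This automorphism has finite order and acts compatibly on the affine space bundles $\Gr_{k+1}\to\Gr_k$, by affine maps on the fibers. Over the fixed locus in $\Gr_k$, which is affine, averaging a section produces an invariant section. So the fixed loci form a tower of vector bundles over $\init_{g,w}Y$. The solutions with initial term in a given component therefore form a nonempty irreducible scheme, and this scheme maps to $L(Y/\Gamma)$.

By Corollary \ref{cor:affine}, it remains to show that the invariant is constant in a family over a smooth connected affine curve $\Spec A$. Pull back the $\Gamma$-torsor $Y\to Y/\Gamma$ to $A(\!(u)\!)$. Its ramification index along $t=0$ divides $e$. By Abhyankar's lemma and purity of the branch locus, the pullback extends to an \'etale torsor over $A[[u]]$. This torsor comes from $A$, so it becomes trivial over a connected finite \'etale extension $A'$ of $A$.

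The family thus lifts to $\tilde f\in Y(A'(\!(u)\!))$. Since $A'$ is a domain, we have $\tilde f(\zeta u)=g\tilde f(u)$ for a single $g$, and $\tilde f=u^wx$ for a single $w$ with $x\in T(A'[[u]])$. The initial terms define a morphism $\Spec A'\to\init_{g,w}Y$, whose image lies in one component.

(2) Lift a topological loop in $Y/\Gamma$ to a path in $Y$ from $y$ to $gy$. Its $e$ successive $g$-translates form a loop in $Y$, which has a class in $\pi_1(T^{\an})=X_*(T)$. The $\Gamma$-orbit of the pair formed by $g$ and this class is invariant under free homotopy. By (1) and Corollary \ref{cor:affine}, we may assume that $f$ converges. The loop in $Y$ is then the restriction of $\tilde f$ to a small circle, and its class is $w$.

(3) The first statement follows from (1), (2) and Corollary \ref{cor:affine}. For an arrangement complement, $\init_wY$ is the intersection of $T=\Gm^n$ with a linear subspace of $\CC^n$ \cite[\S5.2]{JKLT}. For a linear action, $\theta$ is the restriction of a linear map of $\CC^n$. So $\init_{g,w}Y$ is open in a linear space, and is connected if nonempty.
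\end{proof}

\begin{remark}
For a Weyl group acting on the regular locus of a Cartan subalgebra, $[g,w/e]$ is the root valuation datum of \cite{GKM}. That this datum determines the algebraic braid, together with the analogous statement for other linear actions, is proved in \cite[\S6.2]{JKLT}. Part (3) adds the converse and the description of the components.
\end{remark}

\subsection{A counterexample}

\begin{exam}\label{ex:klein}
Let $Y=\Gm^2$, and let $\Gamma$ be generated by the free involution $g(x,y)=(-x,y^{-1})$. The two lifts $\tilde f_\pm(u)=(u,\pm1)$ both have monodromy $g$ and valuation $w=(1,0)$. Their initial terms lie in the two components of $\init_{g,w}Y=\{y=\pm1\}$.

For a path from a point to its image under $g$, choose a continuous branch of $\log y$ and add its values at the two endpoints. The sum lies in $2\pi i\ZZ$. Its class modulo $4\pi i$ is independent of the branch and of the choice of lift, and it is invariant under free homotopy in $Y/\Gamma$. This class is $0$ for $\tilde f_+$ and $2\pi i$ for $\tilde f_-$. The two algebraic loops are therefore different, although they have the same valuation and monodromy.
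\end{exam}

\end{document}
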